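\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Topological types of subspaces of $\ell_p$]{On the topological classification of the subspaces of $\ell_p$ when $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All infinite dimensional separable Banach spaces are homeomorphic. We show that, for each $0<p<1$, the closed subspaces of $\ell_p$ already fall into continuum many topological types. We attach to every metric space a topologically invariant set of prime numbers and prove that every set of primes comes from a closed subspace of $\ell_p$. One of these subspaces is homeomorphic to a retract of another exactly when the first set of primes is contained in the second. We then show that homeomorphism between closed subspaces of $\ell_p$ is not an analytic relation.
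\end{abstract}

\maketitle

\section{Introduction}

The topological classification of separable complete linear metric spaces, a problem that goes back to Fr\'echet and Banach (see \cite{BP}), has a very short answer in the locally convex case: by the theorems of Kadec and Anderson \cite{Kad,An}, every infinite dimensional one is homeomorphic to $\ell_2$. Much less is known without local convexity. Dobrowolski and Toru\'nczyk \cite{DT} proved that such a space is homeomorphic to $\ell_2$ precisely when it is an absolute retract, and Cauty \cite{Cau} found one which is not; see also \cite{DK}. We know of no published result that goes beyond this dichotomy by telling apart two of these spaces when neither is an absolute retract.

This paper takes up the problem for the closed subspaces of $\ell_p$, where $0<p<1$. Cabello S\'anchez, Castillo and Moreno \cite{CCM} proved that such a subspace $Y$ has the bounded approximation property whenever $\ell_p/Y$ does. In that case $Y$ is complemented in a space with a basis, so it is an absolute retract by \cite{Do}. Our main result, Theorem~\ref{th:main}, shows how different the general situation is:

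\medskip
\noindent\emph{To each set $S$ of prime numbers one can assign a closed subspace $Y_S$ of $\ell_p$ so that $Y_S$ is homeomorphic to a retract of $Y_{S'}$ if and only if $S\subset S'$. No two of these spaces are even locally homeomorphic.}
\medskip

Thus separable quasi Banach spaces, and a fortiori separable $F$-spaces, have exactly $2^{\aleph_0}$ topological types.

The leading idea is to study Klee's admissibility \cite{Kl} one prime at a time. We call a prime $q$ \emph{wild} for $X$ if some open subset of $X$ carries a class in $K$-theory modulo $q$ which is seen by a compactum, but by no finite dimensional compactum. The task is to make one prime wild while keeping all the others from being so, and the second half concerns \emph{all} open sets and \emph{all} classes. We use a tower of finite dimensional $p$-normed spaces, each made of measures on a compactum lying over the unit ball of the previous one. As $p<1$, these measures have essentially few atoms, and this makes $q$ wild. On the other hand, each ball lifts to the next one after passing to a tower of $q$-fold branched covers, which the other primes do not notice.

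The second topic is the complexity of the classification. Theorem~\ref{th:nonanalytic} shows that the subspaces of $\ell_p$ homeomorphic to $\ell_2$ do not form an analytic set. So the topological classification cannot be reduced in a Borel way even to the isomorphic classification of all separable Banach spaces. Along the way we also answer the question on continuous selections at the end of \cite{CCM}.

Several ingredients are borrowed. Compacta of finite cohomological dimension with large $K$-theory are due to Dranishnikov \cite{Dr1}, and it was Cauty who first brought them to bear on linear spaces, although we do not use his construction. Towers of branched covers are a familiar device in dimension theory; compare \cite{DW}. Lemma~\ref{lem:lift} is a discrete version of an interpolation trick of Antosiewicz and Cellina \cite{AC}, and the use of trees in Section~\ref{sec:trees} follows the practice of Banach space theory, as in \cite{Bo}.

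\section*{Notation and conventions}

\subsection*{Spaces and maps}
The scalar field $\K$ may be real or complex. The exponent $0<p<1$ is fixed, and $q,r$ always denote primes. A $p$-norm is a quasinorm with $\|x+y\|^p\le\|x\|^p+\|y\|^p$; see \cite{KPR} for background. We write $B_X$ for the closed unit ball of $X$ and $\ell_p(X_i)$ for the $\ell_p$-sum of countably many $p$-Banach spaces. A function $g=(g_i)$ from a metric space to $\ell_p(X_i)$ is continuous if and only if every $g_i$ is continuous and the tails $\sum_{i>m}\|g_i\|^p$ tend to zero uniformly on compact sets.

A \emph{map} is a continuous function and a \emph{compactum} is a compact metrizable space. The dimension of a compactum is its covering dimension. A metric space $X$ is an \emph{absolute retract} (AR) if every map from a closed subset of a metric space into $X$ extends to the whole space. The \emph{pull-back} of $\pi:\widetilde A\lra A$ along $g:A'\lra A$ is the projection
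$$\{(x,y)\in A'\times\widetilde A: g(x)=\pi(y)\}\lra A'.$$

\subsection*{Cohomology}
We denote \v Cech cohomology by $H^*$ and complex $K$-theory modulo $q$ by $h_q^*$. For a compact pair,
$$h_q^i(A,C)=\widetilde K^i\big((A/C)\wedge M_q\big),$$
where $M_q$ is a circle with a disc attached by a map of degree $q$, and $A/\varnothing$ is $A$ with an isolated base point added. This is a cohomology theory, with Mayer--Vietoris sequences for closed covers. Its groups are annihilated by $q^2$, and $h^i_q(\mathrm{point})$ is $\Z/q$ for even $i$ and $0$ for odd $i$.

Both theories are \emph{continuous}: they turn limits of inverse sequences of compacta (in particular, decreasing intersections) into direct limits. The same is true of the set of homotopy classes of maps into a finite polyhedron. Recall also that every compactum is the limit of an inverse sequence of finite polyhedra.

\subsection*{Cohomological dimension}
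For a compactum $A$ one writes $\dim_qA\le c$ if the restriction $H^c(A;\Z/q)\lra H^c(C;\Z/q)$ is onto for every closed $C\subset A$. This implies that $H^i(A;\Z/q)=0$ for all $i>c$. One has $\dim_qA\le\dim A$ and $\dim_q(A\times A')\le\dim_qA+\dim_qA'$. The inequality $\dim_q\le c$ passes to closed subsets, and it holds for a compactum which is a countable union of closed sets satisfying it. See \cite{Ku}, or Sections 1 and 3 of \cite{Dr2}.

\section{One prime at a time}

\subsection{Wild primes}
Here is the invariant.

\begin{definition}
A prime $q$ is \emph{wild} for the metric space $X$ if there are an open set $U\subset X$, a map $\phi$ from $U$ to some sphere $\Sph^n$ and a class $a\in h_q^n(\Sph^n)$ such that:
\begin{itemize}
\item[(W1)] $(\phi f)^*a\ne0$ for some compactum $K$ and some map $f:K\lra U$;
\item[(W2)] $(\phi g)^*a=0$ for every finite dimensional compactum $E$ and every map $g:E\lra U$.
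\end{itemize}
The set of wild primes of $X$ is denoted by $\sigma(X)$.
\end{definition}

\begin{lemma}\label{lem:sigma}
If $X$ is homeomorphic to a retract of an open subset of $Y$, then $\sigma(X)\subset\sigma(Y)$. If $O$ is a nonempty open subset of a $p$-Banach space $X$, then $\sigma(O)=\sigma(X)$.
\end{lemma}

\begin{proof}
Let $V\subset Y$ be open and let $\imath:X\lra V$ and $\rho:V\lra X$ be maps with $\rho\imath={\bf 1}_X$. If $U,\phi,f$ witness that $q$ is wild for $X$, then $\rho^{-1}[U],\phi\rho,\imath f$ do so for $Y$.

For the second part, shrink $U$ to a bounded neighbourhood of $f[K]$ and move it into $O$ by a dilation and a translation. This gives $\sigma(X)\subset\sigma(O)$, and the other inclusion follows from the first part.
\end{proof}

\subsection{Admissibility at a prime}
A $p$-Banach space $X$ is admissible in Klee's sense if every map from a compactum into $X$ is a uniform limit of maps into finite dimensional subspaces. To show that a prime is not wild one can make do with much less.

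\begin{definition}
A map $\pi:\widetilde A\lra A$ between compacta is \emph{$r$-faithful} if its fibres are zero dimensional and its pull-back along any map from a compactum into $A$ induces an injection in $h_r^*$.
\end{definition}

By Hurewicz's theorem on dimension lowering maps, $\dim\widetilde A\le\dim A$ in this situation. Pull-backs and compositions of $r$-faithful maps are $r$-faithful. If all bonding maps of an inverse sequence $A_0\longleftarrow A_1\longleftarrow\cdots$ are $r$-faithful, then so is the projection of the limit onto $A_0$. Indeed, its fibres are inverse limits of zero dimensional compacta, pull-backs commute with inverse limits, and $h_r^*$ is continuous.

\begin{definition}
A $p$-Banach space $X$ is \emph{$r$-admissible} if, for every compactum $K$, every map $f:K\lra X$ and every $\e>0$, there are an $r$-faithful map $\pi:\widetilde K\lra K$ and a map $g:\widetilde K\lra X$ which factors through a finite dimensional compactum and satisfies $\|g-f\pi\|<\e$ on $\widetilde K$.
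\end{definition}

\begin{lemma}\label{lem:adm}
Let $r$ be a prime. Among $p$-Banach spaces:
\begin{itemize}
\item[(a)] If $X$ is $r$-admissible, then $r\notin\sigma(X)$.
\item[(b)] Admissible spaces and ARs are $r$-admissible.
\item[(c)] Being $r$-admissible is preserved by homeomorphisms and by countable $\ell_p$-sums.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume that $U,\phi,a$ satisfy (W2) for the prime $r$, and let $f:K\lra U$ be a map on a compactum. Take $\e>0$ with $f[K]+\e B_X\subset U$, and then $\pi$ and $g$ as in the definition. The linear homotopy from $f\pi$ to $g$ runs in $U$. Replacing the compactum through which $g$ factors by the image of $\widetilde K$ in it, we may assume that it is mapped into $U$. Hence $\pi^*(\phi f)^*a=(\phi g)^*a=0$. As $\pi^*$ is injective, (W1) fails.

(b) In both cases $\pi$ can be the identity. This is clear for admissible spaces. If $X$ is an AR, embed $K$ in the Hilbert cube, extend $f$ to the cube, and precompose the extension with the projection onto a face of large finite dimension.

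(c) If $u$ is a homeomorphism and $C$ is compact, then for each $\e>0$ there is $\delta>0$ such that $\|u(x)-u(x')\|<\e$ whenever $x\in C$ and $\|x-x'\|<\delta$. This gives the first assertion. For the second, the tails of $f$ are uniformly small, so it suffices to treat two summands. Given $f=(f_1,f_2)$, choose $\pi_1,g_1$ for $f_1$, and then $\pi_2,g_2$ for $f_2\pi_1$. Now take $\pi=\pi_1\pi_2$ and $g=(g_1\pi_2,g_2)$.
\end{proof}

\subsection{Deep classes}
To check (W2) we use the skeletal filtration. Call a class $a\in h_q^m(A)$ on a compactum \emph{$d$-deep} if $a=g^*b$, where $g$ maps $A$ to a finite polyhedron $L$ and $b\in h_q^m(L)$ vanishes on the $d$-skeleton $L^{(d)}$. Pull-backs of $d$-deep classes are $d$-deep.

\begin{lemma}\label{lem:deep}
Let $A$ be a compactum.
\begin{itemize}
\item[(a)] If $\dim A\le d$, then every $d$-deep class on $A$ is zero.
\item[(b)] If $A$ is the limit of an inverse sequence of compacta $(A_k)$ and a class on $A_1$ becomes $d$-deep on $A$, then it is already $d$-deep on some $A_k$.
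\item[(c)] If $\dim_qA\le d$, then every $d$-deep class in $h_q^m(A)$ is $d'$-deep for all $d'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the class on $A$ as $g^*b$, as in the definition, and put $h=h_q$.

(a) The map $g$ is homotopic to a map into $L^{(d)}$.

(b) Up to homotopy, $g$ factors through some $g_k:A_k\lra L$. The difference between the given class and $g_k^*b$ vanishes on $A$, hence on some later term of the sequence.

(c) It is enough to gain one unit and iterate. Lift $b$ to $h^m(L,L^{(d)})$ and let $c$ be the restriction of this lift to $h^m(L^{(d+1)},L^{(d)})$. The latter is the group of cellular $(d+1)$-cochains of $L$ with coefficients in $G=h^{m-d-1}(\mathrm{point})$, and $c$ is a cocycle because it extends over the next skeleton.

Since $G$ is $\Z/q$ or $0$, we have $H^{d+1}(A;G)=0$. Writing $A$ as a limit of polyhedra, we can therefore factor $g$, up to homotopy, through a cellular map $u:L_1\lra L$ of finite polyhedra for which $u^*c$ is a coboundary. The cellular coboundary operator is the composition
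$$h^{m-1}\big(L_1^{(d)},L_1^{(d-1)}\big)\lra h^{m-1}\big(L_1^{(d)}\big)\lra h^m\big(L_1^{(d+1)},L_1^{(d)}\big).$$
By exactness, $u^*c$ goes to zero in $h^m(L_1^{(d+1)})$. That is, $u^*b$ vanishes on $L_1^{(d+1)}$.
\end{proof}

\subsection{Two kinds of compacta}
The first part of the next result will make $q$ wild, and the second will take care of the other primes. Part (a) is a version of Dranishnikov's theorem; see \cite{Dr1} and \cite[Section 7]{Dr2}. Both parts are proved in the Appendix.

\begin{proposition}\label{prop:compacta}
Let $q$ be a prime and $A$ a compactum.
\begin{itemize}
\item[(a)] If $a\in h_q^n(A)$ is not zero, there are a compactum $K$ with $\dim_qK\le2$ and a map $f:K\lra A$ with $f^*a\ne0$.
\item[(b)] There are a compactum $D$ with $\dim_qD\le1$ and a map $D\lra A$ which is $r$-faithful for every prime $r\ne q$.
\end{itemize}
\end{proposition}

\section{A space with exactly one wild prime}

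The prime $q$ is fixed in this section.

\subsection{Measures with few atoms}
Let $P$ be a compact metric space. We give $M(P)=C(P)^*$ the weak* topology and write $\|\cdot\|_1$ for the variation norm. If $\mu=\sum_it_i\delta_{y_i}$, with the $y_i$ distinct, put $\|\mu\|_p=(\sum_i|t_i|^p)^{1/p}$. Let $B_1(P)$ be the unit ball of $M(P)$, and $B_p(P)$ the set of purely atomic measures with $\|\mu\|_p\le1$.

The set $B_p(P)$ is compact. Indeed, it is the image of the compactum
$$\Big\{t\in\K^\N:|t_1|\ge|t_2|\ge\cdots,\ \sum_i|t_i|^p\le1\Big\}\times P^\N$$
under $(t,y)\longmapsto\sum_it_i\delta_{y_i}$, which is continuous since $|t_i|\le i^{-1/p}$. The effect of $p<1$ that matters most is the following:
\begin{itemize}
\item[$(*)$] If $\|\mu\|_p\le R$ and $\theta>0$, then at most $(R/\theta)^p$ atoms of $\mu$ have modulus $\ge\theta$, and the remaining ones have total variation at most $\theta^{1-p}R^p$.
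\end{itemize}

Let $M_N(P)$ be the set of measures supported on at most $N$ points, and $M_{N,\e}(P)$ the set of those whose support can be covered by $N$ closed balls of radius $\e$. Passing to a subsequence along which the centres converge, one sees that $RB_1(P)\cap M_{N,\e}(P)$ is compact. Also, $\bigcap_{\e>0}M_{N,\e}(P)=M_N(P)$.

\begin{lemma}\label{lem:dim}
If $\dim_qP\le2$, then every compact set $\mathcal A\subset M_N(P)$ has $\dim_q\mathcal A\le4N$.
\end{lemma}

\begin{proof}
Fix a countable base of $P$. Apart from the zero measure, $M_N(P)$ is the union of the countably many sets
$$\Big\{\sum_{i=1}^kt_i\delta_{y_i}:y_i\in C_i,\ 1/m\le|t_i|\le m\Big\},$$
where $k\le N$, $m\in\N$, and the $C_i$ are pairwise disjoint closures of basic open sets. Each of them is homeomorphic to the product of $C_1,\dots,C_k$ and $k$ compact subsets of $\K$. So it has $\dim_q\le4k$, and the countable union theorem applies.
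\end{proof}

Discarding the small atoms is not a continuous operation, but there is a good substitute. It is essential that $N$ does not depend on $P$, $F$ or $\e$.

\begin{lemma}[Continuous truncation]\label{lem:trunc}
Given $R\ge1$ and $0<\eta<1$, there are $0<\eta'\le\eta/4$ and $N\in\N$ with the following property. Let $P$ be a compact metric space, $F$ a finite dimensional normed space and $\Pi:M(P)\lra F$ a weak* continuous linear map with $\|\Pi\mu\|_F\le\|\mu\|_1$. Put $\mathcal B=RB_p(P)+\eta'B_1(P)$. Then for every $\e>0$ there is a map
$$\rho:\mathcal B\lra RB_1(P)\cap M_{N,\e}(P)$$
such that $\|\Pi\rho(\lambda)-\Pi\lambda\|_F\le3\eta/4$ for all $\lambda\in\mathcal B$.
\end{lemma}

\begin{proof}
Choose $0<\theta<\eta$ with $\theta^{1-p}R^p\le\eta/4$ and put $\eta'=\theta/4$. Then choose $\theta'>0$ with $(\theta')^{1-p}R^p\le\eta'$, and an integer $N\ge(R/\theta')^p$.

For each $\mu\in\mathcal B$ fix $\mu'\in RB_p(P)$ with $\|\mu-\mu'\|_1\le\eta'$, and let $\nu_\mu$ be the sum of the atoms of $\mu'$ of modulus at least $\theta$. By $(*)$,
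$$\|\nu_\mu\|_1\le R\qquad\text{and}\qquad\|\mu-\nu_\mu\|_1\le\eta/2.$$
Let $O_\mu$ be the set of those $\lambda\in\mathcal B$ such that $\|\Pi\lambda-\Pi\mu\|_F<\eta/4$ and
$$|\lambda|\big(B(y,\e)\big)>2\eta'\qquad\text{for every atom $y$ of $\nu_\mu$},$$
where $B(y,\e)$ is the open ball. The variation on an open set is weak* lower semicontinuous, so $O_\mu$ is open. It contains $\mu$, because $|\mu(\{y\})|\ge\theta-\eta'=3\eta'$ at each of these finitely many points $y$.

If $\lambda\in O_\mu$, then each of the balls $B(y,\e)$ contains an atom of $\lambda'$ of modulus at least $\theta'$. Otherwise $(*)$ would give $|\lambda|(B(y,\e))\le\eta'+(\theta')^{1-p}R^p\le2\eta'$. Hence $\nu_\mu$ is supported in the union of the balls of radius $\e$ centred at those atoms of $\lambda'$. There are at most $N$ such balls, and they depend only on $\lambda$.

Now take a finite subcover $(O_{\mu_i})$ of $\mathcal B$ and a partition of unity $(\psi_i)$ subordinate to it, and set
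$$\rho(\lambda)=\sum_i\psi_i(\lambda)\,\nu_{\mu_i}.$$
We have just seen that $\rho(\lambda)\in RB_1(P)\cap M_{N,\e}(P)$. Finally, $\|\Pi\nu_{\mu_i}-\Pi\lambda\|_F\le\eta/2+\eta/4$ whenever $\psi_i(\lambda)>0$, and the norm of $F$ is convex.
\end{proof}

\subsection{The tower}
All the numerical parameters are chosen before any of the spaces. Put
$$C_p=(1-2^{-p})^{-1/p},\qquad R_j=2^{j+1}C_p,\qquad\eta_0=1/4.$$
For $j\ge0$, let $\eta_{j+1}$ and $N_j$ be the numbers that Lemma~\ref{lem:trunc} assigns to $R_{j+1}$ and $\eta_j$, and put $d_j=\max(j,4N_j)$.

Let $X_0$ be a Euclidean space over $\K$ whose unit sphere $\Sph^n$ has dimension $n>d_0$. Fix a nonzero class $a\in h_q^n(\Sph^n)$ that vanishes on points. It is $d_0$-deep, since the $d_0$-skeleton of a triangulation is contractible inside the sphere. By Proposition~\ref{prop:compacta}(a) there are a compactum $K$ and a map $f_0:K\lra\Sph^n$ such that
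$$\dim_qK\le2\qquad\text{and}\qquad f_0^*a\ne0.$$
When a compactum comes with a natural map to $X_0\setminus\{0\}$, we compose with $x\longmapsto x/\|x\|$ and keep the name $a$ for the pull-back of our class.

\begin{proposition}\label{prop:tower}
There are finite dimensional $p$-normed spaces $X_j$ with unit balls $B_j$, contractive operators $T_j:X_{j+1}\lra X_j$, and maps $f_j:K\lra B_j$ with $T_jf_{j+1}=f_j$, such that the following hold for every $j\ge0$.
\begin{itemize}
\item[(i)] The class $a$ is $d_j$-deep on $Z_j$, where
$$Z_0=\{x\in X_0:1/2\le\|x\|\le R_0\},\qquad Z_{j+1}=R_{j+1}B_{j+1}\cap T_j^{-1}[Z_j].$$
\item[(ii)] There are a compactum $D_j$ and a map $s_j:D_j\lra B_{j+1}$ such that $T_js_j:D_j\lra B_j$ is $r$-faithful for every prime $r\ne q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\widehat B_j$ be the convex hull of $B_j$ and put $W_j=Z_j+\eta_j\widehat B_j$. Note that $0\notin W_0$ and that $T_j$ will map $W_{j+1}$ into $W_j$. We carry through the induction a stronger form of (i), namely that $a$ is $d_j$-deep on $W_j$. This holds for $j=0$. Suppose that we have reached $X_j$ and $f_j$.

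\smallskip
\emph{Step 1. A space of measures over $X_j$.}
Let $D_j\lra B_j$ be given by Proposition~\ref{prop:compacta}(b), and let $P$ be the disjoint union of $K$ and $D_j$. Then $\dim_qP\le2$. Let $\pi:P\lra B_j$ be $f_j$ on $K$ and the given map on $D_j$, and define
$$\Pi:M(P)\lra X_j,\qquad\Pi\mu=\int_P\pi\,d\mu.$$
This operator is weak* continuous. It maps $B_p(P)$ into $B_j$ and $B_1(P)$ into $\widehat B_j$. With $R=R_{j+1}$ and $N=N_j$, consider the compacta
\begin{gather*}
\mathcal Z=RB_p(P)\cap\Pi^{-1}[Z_j],\qquad\mathcal W=\mathcal Z+\eta_{j+1}B_1(P),\\
\mathcal A_\e=RB_1(P)\cap M_{N,\e}(P)\cap\Pi^{-1}[W_j],\qquad\mathcal A=\bigcap_{\e>0}\mathcal A_\e.
\end{gather*}
All of them are mapped into $W_j$ by $\Pi$, so $a$ is defined and $d_j$-deep on each.

\smallskip
\emph{Step 2. The class is $d_{j+1}$-deep on $\mathcal W$.}
Lemma~\ref{lem:dim} gives $\dim_q\mathcal A\le4N\le d_j$. By Lemma~\ref{lem:deep}(c), $a$ is $d_{j+1}$-deep on $\mathcal A$. By Lemma~\ref{lem:deep}(b), it is $d_{j+1}$-deep on $\mathcal A_\e$ for some $\e>0$.

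Apply Lemma~\ref{lem:trunc} with this $\e$, taking for $F$ the space $X_j$ with the norm whose unit ball is $\widehat B_j$. For $\lambda\in\mathcal W$ we have
$$\Pi\lambda\in Z_j+\tfrac14\eta_j\widehat B_j\qquad\text{and}\qquad\Pi\rho(\lambda)-\Pi\lambda\in\tfrac34\eta_j\widehat B_j.$$
So the whole segment from $\Pi\lambda$ to $\Pi\rho(\lambda)$ lies in $W_j$. It follows that $\rho$ maps $\mathcal W$ into $\mathcal A_\e$, and that $\Pi$ and $\Pi\rho$ are homotopic as maps $\mathcal W\lra W_j$. Thus the class $a$ on $\mathcal W$ is the pull-back under $\rho$ of the class $a$ on $\mathcal A_\e$, and it is $d_{j+1}$-deep.

\smallskip
\emph{Step 3. Back to finite dimensions.}
Take an increasing sequence of finite dimensional subspaces $V_k\subset C(P)$ with dense union, such that $V_1$ contains $x^*\circ\pi$ for every $x^*\in X_j^*$. Let $\kappa_k:M(P)\lra V_k^*$ be the restriction operators. Then $\Pi$ factors through each $\kappa_k$, and $\mathcal W$ is the inverse limit of the compacta $\kappa_k[\mathcal W]$. By Lemma~\ref{lem:deep}(b) we can fix $k$ so that $a$ is $d_{j+1}$-deep on $\kappa_k[\mathcal W]$. Write $\kappa=\kappa_k$ and define
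$$X_{j+1}=V_k^*,\qquad B_{j+1}=\kappa[B_p(P)],\qquad T_j\kappa=\Pi.$$
The set $B_{j+1}$ is compact and absolutely $p$-convex. It spans $V_k^*$, since it contains the point evaluations. So it is the unit ball of a $p$-norm, for which $T_j$ is contractive.

Let $f_{j+1}$ and $s_j$ be the restrictions of $y\longmapsto\kappa\delta_y$ to $K$ and to $D_j$. As $T_j\kappa\delta_y=\pi(y)$, we get $T_jf_{j+1}=f_j$ and (ii). Finally, $Z_{j+1}=\kappa[\mathcal Z]$ and $\widehat B_{j+1}\subset\kappa[B_1(P)]$. Hence $W_{j+1}\subset\kappa[\mathcal W]$, and $a$ is $d_{j+1}$-deep on $W_{j+1}$.
\end{proof}

\subsection{The space on top of the tower}
Let $X^{(q)}$ be the space of all sequences $x=(x_j)_{j\ge0}$, with $x_j\in X_j$ and $T_jx_{j+1}=x_j$, for which
$$\|x\|=\Big(\sum_{j\ge0}2^{-jp}\|x_j\|^p\Big)^{1/p}<\infty.$$
It is a closed subspace of an $\ell_p$-sum of finite dimensional $p$-normed spaces.

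\begin{theorem}\label{th:oneprime}
The prime $q$ is wild for $X^{(q)}$, and $X^{(q)}$ is $r$-admissible for every prime $r\ne q$. In particular, $\sigma(X^{(q)})=\{q\}$.
\end{theorem}

\begin{proof}
Write $X=X^{(q)}$ and put
$$U=\{x\in X:\|x\|<2C_p,\ \|x_0\|>1/2\},\qquad\phi(x)=x_0/\|x_0\|.$$
The function $f=(f_j):K\lra X$ is continuous and $\|f\|\le C_p$, since all its coordinates are bounded by $1$. It takes values in $U$ and $\phi f=f_0$, which gives (W1).

If $x\in U$, then $\|x_j\|\le R_j$ for all $j$, and so $x_j\in Z_j$ for all $j$. Hence, for any compactum $E$ and any map $g:E\lra U$, the class $(\phi g)^*a$ is $d_j$-deep for every $j$. Since $d_j\ge j$, Lemma~\ref{lem:deep}(a) gives (W2).

Now let $r\ne q$ and fix $j$. We define compacta $E_i$ and maps $e_i:E_i\lra B_i$ for $i\ge j$. Start with $E_j=B_j$ and the identity, and continue with
$$E_{i+1}=\{(y,z)\in E_i\times D_i:e_i(y)=T_is_i(z)\},\qquad e_{i+1}(y,z)=s_i(z).$$
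The projections $E_{i+1}\lra E_i$ are $r$-faithful by (ii). Therefore so is the projection $\pi$ of the inverse limit $E$ onto $B_j$. In particular, \emph{$E$ is finite dimensional}. Since $T_ie_{i+1}(y,z)=e_i(y)$, the maps $e_i$ are the coordinates, from the $j$-th on, of a map $e:E\lra X$. All coordinates of $e$ are bounded by $1$, and the $j$-th one is $\pi$.

Let $g=(g_i):A\lra X$ be any map on a compactum. Put $t_j=1+\max_A\|g_j\|$ and
$$\widetilde A=\{(w,y)\in A\times E:g_j(w)/t_j=\pi(y)\}.$$
The projection $\widetilde A\lra A$ is $r$-faithful, and the map $(w,y)\longmapsto t_je(y)$ factors through $E$. If $(w,y)\in\widetilde A$, then $g(w)$ and $t_je(y)$ have the same $j$-th coordinate, and hence the same earlier coordinates. Thus
$$\|g(w)-t_je(y)\|^p\le\sum_{i>j}2^{-ip}\|g_i(w)\|^p+\big(C_p2^{-j}t_j\big)^p.$$
The tails of $g$ tend to zero uniformly on $A$, and in particular $2^{-j}t_j\to0$. So the right-hand side is uniformly small for large $j$. This proves that $X$ is $r$-admissible, and Lemma~\ref{lem:adm}(a) gives the last assertion.
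\end{proof}

\section{Subspaces of $\ell_p$}

\subsection{Getting into $\ell_p$}
There is no reason for the spaces $X_j$ to embed uniformly into $\ell_p$. They are, however, quotients of subspaces of $\ell_p$ with uniformly bounded continuous selections, and that is enough for topological purposes.

\begin{lemma}\label{lem:lift}
For every finite dimensional $p$-normed space $E$ there are a finite dimensional subspace $F$ of $\ell_p$, a contractive operator $Q:F\lra E$ and a map $s:E\lra F$ such that $Qs(x)=x$ and $\|s(x)\|\le2^{1+1/p}\|x\|$ for all $x\in E$.
\end{lemma}

\begin{proof}
Let $S_E$ be the unit sphere of $E$. Sending the unit vectors onto a finite $\delta$-net of $S_E$ defines a contractive operator $Q_0:\ell_p^n\lra E$. By successive approximation, every point of $S_E$ has a preimage of $p$-norm at most $(1-\delta^p)^{-1/p}$, which is less than $2$ for small $\delta$. Translating a linear right inverse of $Q_0$, we get an open cover $O_1,\dots,O_k$ of $S_E$ and affine right inverses $u_1,\dots,u_k$ of $Q_0$ with $\|u_i\|<2$ on $O_i$. Let $(\psi_i)$ be a partition of unity subordinate to this cover.

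Put $m=k^2$ and
$$F=\{(y_1,\dots,y_m)\in(\ell_p^n)^m:Q_0y_1=\dots=Q_0y_m\},\qquad\|y\|^p=\frac1m\sum_{t=1}^m\|y_t\|^p.$$
This space is isometric to a subspace of $\ell_p$. The operator $Qy=Q_0y_1$ is contractive, because $\|Qy\|\le\min_t\|y_t\|$.

For $x\in S_E$, cut $[0,1]$ into consecutive intervals $I_1(x),\dots,I_k(x)$ of lengths $\psi_1(x),\dots,\psi_k(x)$. Cut it also into $m$ intervals $J_t$ of equal length, and set
$$y_t(x)=\sum_{i=1}^km\,|I_i(x)\cap J_t|\,u_i(x).$$
This depends continuously on $x$ and is a convex combination of preimages of $x$ of $p$-norm less than $2$. So $Q_0y_t(x)=x$ and $\|y_t(x)\|^p\le k2^p$. For all but at most $k$ values of $t$, the interval $J_t$ lies in a single $I_i(x)$, and then $\|y_t(x)\|^p\le2^p$. Hence $s(x)=(y_t(x))_t$ belongs to $F$ and
$$\|s(x)\|^p\le2^p+k^22^p/m=2^{p+1}.$$
Extend $s$ to $E$ by positive homogeneity.
\end{proof}

\begin{proposition}\label{prop:into}
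Let $X$ be a closed subspace of $\ell_p(E_j)$, where the $E_j$ are finite dimensional $p$-normed spaces. Then there are finite dimensional $p$-normed spaces $G_j$ such that $X\oplus_p\ell_p(G_j)$ is homeomorphic to a closed subspace of $\ell_p$.
\end{proposition}

\begin{proof}
Take $F_j,Q_j,s_j$ for $E_j$ as in the Lemma and put $G_j=\ker Q_j$. The space $\ell_p(F_j)$ is isometric to a closed subspace of $\ell_p$. The operator $Q=(Q_j):\ell_p(F_j)\lra\ell_p(E_j)$ has kernel $\ell_p(G_j)$. It has the right inverse $s=(s_j)$, which is continuous because the bound in the Lemma controls the tails. Let $Y=Q^{-1}[X]$. Then $y\longmapsto(Qy,\,y-s(Qy))$ is a homeomorphism of $Y$ onto $X\oplus_p\ell_p(G_j)$, with inverse $(x,z)\longmapsto s(x)+z$.
\end{proof}

\subsection{Every set of primes occurs}

\begin{theorem}\label{th:main}
Let $0<p<1$. For every set $S$ of primes there is an infinite dimensional closed subspace $Y_S$ of $\ell_p$ with $\sigma(Y_S)=S$. These spaces can be chosen so that the following are equivalent:
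\begin{itemize}
\item[(1)] $S\subset S'$.
\item[(2)] $Y_S$ is isometric to a $1$-complemented subspace of $Y_{S'}$.
\item[(3)] $Y_S$ is homeomorphic to a retract of $Y_{S'}$.
\item[(4)] Some nonempty open subset of $Y_S$ is homeomorphic to a retract of an open subset of $Y_{S'}$.
\end{itemize}
In particular, the closed subspaces of $\ell_p$ have exactly $2^{\aleph_0}$ topological types.
\end{theorem}

\begin{proof}
Let $Y^{(q)}$ be the subspace of $\ell_p$ that Proposition~\ref{prop:into} associates with $X^{(q)}$. It has a retract homeomorphic to $X^{(q)}$. By Theorem~\ref{th:oneprime} and Lemma~\ref{lem:adm}(b,c), it is $r$-admissible for every $r\ne q$. Put
$$Y_S=\ell_p\oplus_p\ell_p\big(Y^{(q)}:q\in S\big),$$
which is again isometric to a closed subspace of $\ell_p$.

If $q\in S$, then $X^{(q)}$ is homeomorphic to a retract of $Y_S$, so $q\in\sigma(Y_S)$. If $r\notin S$, then every summand is $r$-admissible, so $Y_S$ is $r$-admissible and $r\notin\sigma(Y_S)$. Thus $\sigma(Y_S)=S$.

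The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(1) is Lemma~\ref{lem:sigma}. Finally, $\ell_p$ has only $2^{\aleph_0}$ closed subsets.
\end{proof}

The same family lives inside every space containing $\ell_p$, such as $L_p$ or the Schatten class $S_p$. By Lemma~\ref{lem:adm}, if $S\ne\varnothing$ then $Y_S$ is neither an AR nor admissible. So each of these spaces is also a counterexample to Klee's density problem \cite[Problem 7.1]{Kal}: for some compactum $K$, the subspace $C(K)\otimes Y_S$ is not dense in $C(K,Y_S)$.

\subsection{Why not use $\ell_p$ itself?}
It is asked in \cite{CCM}, and again in \cite{Ca}, whether quotient maps $\ell_p\lra X$ always have continuous selections. The first paper singles out the case $X=\mathscr K_p$, the space containing complemented copies of all separable $p$-Banach spaces with the bounded approximation property, $\ell_2$ among them. The answer is negative, which explains the detour through subspaces in Lemma~\ref{lem:lift}.

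\begin{proposition}
If $X$ has a complemented subspace isomorphic to an infinite dimensional Banach space, then no quotient map $\ell_p\lra X$ has a continuous selection.
\end{proposition}

\begin{proof}
Composing with the projection, we may assume that $X$ is itself an infinite dimensional Banach space. Then the quotient map $Q$ is bounded for the $\ell_1$-norm. Suppose $s$ is a continuous selection. Replacing $s(x)$ by $(s(\delta x)-s(-\delta x))/(2\delta)$ for a small $\delta>0$, we may assume that $s$ is odd and bounded by some $R$ on the unit sphere $S_X$.

Apply to each coordinate of $s(x)$ the odd Lipschitz function which is $0$ for $|t|\le\theta$ and $t-\theta t/|t|$ otherwise. This gives an odd map $g:S_X\lra\ell_1$ with $\|g(x)-s(x)\|_1\le\theta^{1-p}R^p$. For small $\theta$ it has no zeros, since $Qs(x)=x$. Each $g(x)$ has at most $N$ nonzero coordinates, where $N\ge(R/\theta)^p$ is a fixed integer. By Vandermonde's determinant, the operator
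$$V:\ell_1\lra\K^N,\qquad Vy=\Big(\sum_{i\ge1}i^{-k}y_i\Big)_{1\le k\le N},$$
vanishes at no such vector. Thus $Vg:S_X\lra\K^N$ is an odd map without zeros, contradicting the Borsuk--Ulam theorem.
\end{proof}

\section{How hard is the classification?}\label{sec:trees}

The closed subspaces of $\ell_p$ form a standard Borel space under the Effros structure, which is generated by the sets $\{Y:Y\cap O\ne\varnothing\}$ with $O$ open. We show that not even the topological type of Hilbert space is analytic there.

\begin{lemma}\label{lem:AR}
If the $p$-Banach spaces $X_i$ are ARs, then so is $\ell_p(X_i)$.
\end{lemma}

\begin{proof}
Let $f=(f_i)$ be a map into $\ell_p(X_i)$ defined on a closed subset of a metric space $M$. Then $(\|f_i\|^p)_i$ is a map into the positive cone of $\ell_1$. By Dugundji's theorem it extends to a map $(u_i)$ from $M$ into that cone. Extend each $f_i$ to $g_i:M\lra X_i$, and multiply $g_i$ by $\min(1,u_i^{1/p}/\|g_i\|)$ wherever it is not zero. The new functions are continuous extensions of the $f_i$ and satisfy $\|g_i\|^p\le u_i$. So together they form a continuous extension of $f$.
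\end{proof}

\begin{theorem}\label{th:nonanalytic}
The set of closed subspaces of $\ell_p$ that are homeomorphic to $\ell_2$ is not analytic. Consequently, homeomorphism between closed subspaces of $\ell_p$ is not Borel reducible to any analytic equivalence relation.
\end{theorem}

\begin{proof}
By a tree we mean a nonempty set of finite sequences of positive integers which is closed under taking initial segments. The well-founded trees, those without infinite branches, form a non-analytic subset of the Polish space of all trees \cite[27.1]{Ke}. It suffices to assign to each tree, in a Borel way, a subspace which is homeomorphic to $\ell_2$ exactly when the tree is well-founded.

Let $\Gamma$ be the set of all finite sequences of nonnegative integers. For $y=(y_k)_{k\ge0}\in\ell_p$ and an infinite sequence $b$ of nonnegative integers, put
$$y\otimes b=\sum_{k\ge0}y_ke_{b|k}\in\ell_p(\Gamma),$$
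where $b|k$ is the initial segment of length $k$. Write $\bar t$ for the finite sequence $t$ followed by infinitely many zeros. Given a tree $\mathcal T$ and finite dimensional subspaces $E_t\subset\ell_p$, for $t\in\mathcal T$, let $Z(\mathcal T,(E_t))$ be the closed linear span of the vectors $y\otimes\bar t$ with $t\in\mathcal T$ and $y\in E_t$.

\smallskip
\emph{Claim: if $\mathcal T$ is well-founded, then $Z=Z(\mathcal T,(E_t))$ is an AR.}
We use induction on the rank of $\mathcal T$, for all families $(E_t)$ at once. Sorting sequences by their first entry splits $\ell_p(\Gamma)$ into the line $\K e_\varnothing$ and one copy of $\ell_p(\Gamma)$ for each $i\ge0$. Let $\beta$ be the backward shift on $\ell_p$. Deleting the root coordinate turns $y\otimes\overline{(i,t)}$ into the vector $\beta y\otimes\bar t$ of the $i$-th copy. Therefore
$$Z+\K e_\varnothing=\K e_\varnothing\oplus_pZ',$$
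where $Z'$ is the $\ell_p$-sum of a finite dimensional space (for $i=0$) and of the spaces $Z(\mathcal T_i,(\beta[E_{(i,t)}])_t)$. Here $\mathcal T_i=\{t:(i,t)\in\mathcal T\}$, for those $i$ with $(i)\in\mathcal T$. These trees have smaller rank, so $Z'$ is an AR by Lemma~\ref{lem:AR}. Since $Z$ is isomorphic to $\K\oplus_pZ'$ or to $Z'$, according to whether it contains $e_\varnothing$ or not, the Claim follows.

\smallskip
Now let $Y=Y_{\{2\}}\subset\ell_p$, and let $F_0\subset F_1\subset\cdots$ be finite dimensional subspaces with dense union in $Y$. Writing $|t|$ for the length of $t$, put
$$Z_{\mathcal T}=\ell_p\oplus_pZ(\mathcal T,(F_{|t|})).$$
This is an infinite dimensional closed subspace of $\ell_p\oplus_p\ell_p(\Gamma)$, which we identify with $\ell_p$. If $Z_{\mathcal T}$ meets a given open set, then finitely many nodes of $\mathcal T$ witness it. So $\mathcal T\longmapsto Z_{\mathcal T}$ is Borel.

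If $\mathcal T$ is well-founded, then $Z_{\mathcal T}$ is an AR. Hence it is homeomorphic to $\ell_2$, as is every infinite dimensional separable complete linear metric AR \cite{DT}.

Suppose instead that $\mathcal T$ has an infinite branch $b$. For $y\in\bigcup_kF_k$ we have
$$\|y\otimes b-y\otimes\overline{b|m}\|^p\le2\sum_{k>m}|y_k|^p\lra0.$$
So $y\longmapsto y\otimes b$ embeds $Y$ isometrically into $Z(\mathcal T,(F_{|t|}))$. The contractive operator $e_t\longmapsto e_{|t|}$ maps the latter space into $Y$ and is a left inverse of this embedding. Hence $2\in\sigma(Z_{\mathcal T})$, whereas $\sigma(\ell_2)=\varnothing$ by Lemma~\ref{lem:adm}.

The last assertion follows because a Borel reduction to an analytic equivalence relation would make every homeomorphism class analytic.
\end{proof}

Isomorphism of separable Banach spaces, homeomorphism of compacta and the orbit relations of Borel actions of Polish groups are all analytic. So none of them can provide Borel complete invariants for our problem.

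\section{A few remaining questions}

\begin{itemize}
\item Is there a separable $p$-Banach space that has every other one as a retract, up to homeomorphism? The invariant $\sigma$ does not rule this out.
\item Is every analytic equivalence relation Borel reducible to homeomorphism between closed subspaces of $\ell_p$? Theorem~\ref{th:nonanalytic} only excludes reductions in the opposite direction.
\item Is every infinite dimensional separable quasi Banach space homeomorphic to its square?
\item Is every admissible separable quasi Banach space an AR?
\end{itemize}

\section*{Appendix: the two kinds of compacta}

Here we prove Proposition~\ref{prop:compacta}. Both parts use the same standard bookkeeping.

Fix $c\ge1$. A \emph{problem} on a compactum $A$ is a pair $(C,\xi)$, with $C\subset A$ closed and $\xi\in H^c(C;\Z/q)$. A map $A'\lra A$ \emph{solves} it if the pull-back of $\xi$ to the preimage of $C$ extends to $A'$. Suppose that, while building an inverse sequence $A_0\longleftarrow A_1\longleftarrow\cdots$, we are able to solve any one prescribed problem at each step. Then we can arrange that the limit $A_\infty$ has $\dim_qA_\infty\le c$.

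To see this, fix on each $A_k$, as soon as it is built, a countable family of closed sets containing a neighbourhood base of every closed set. There are countably many problems supported on members of this family, since the groups $H^c(C;\Z/q)$ are countable. By a diagonal enumeration we make sure that each of them is pulled back to some later $A_m$ and solved by $A_{m+1}$. Now a class on a closed set $C\subset A_\infty$ comes, by continuity, from the image of $C$ in some $A_k$, and it extends from there to a member of the chosen family. Hence it extends to $A_\infty$.

\subsection*{Proof of Proposition~\ref{prop:compacta}(b)}
We take $c=1$ and $G=\Z/q$. As limits of $r$-faithful maps are $r$-faithful, two things have to be shown: that every problem is solved by the orbit map of an action of $G$ on a compactum, and that such orbit maps are $r$-faithful for $r\ne q$.

Given $(C,\xi)$ on $A$, extend $\xi$ to a neighbourhood of $C$ and represent it by a principal $G$-bundle $\widetilde O\lra O$ over an open set $O\supset C$. Pass to the one point compactifications, and let $A'\lra A$ be the pull-back of $\widetilde O^+\lra O^+$ along the map $A\lra O^+$ that sends $A\setminus O$ to infinity. Then $G$ acts on $A'$ with orbit space $A$. A principal bundle becomes trivial over its own total space, so $\xi$ pulls back to zero and the problem is solved.

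Now let $\pi:A'\lra A$ be any orbit map of an action of $G$ on a compactum. Its fibres are finite and its pull-backs are again orbit maps. So we only need to prove that $\pi^*$ is injective on $h_r^*$.

For closed $C\subset A$, let $k(C)$ be the group of $G$-invariant elements of $h_r^*(\pi^{-1}[C])$, and similarly for pairs. Multiplication by $q$ is invertible on $h_r^*$, so averaging over $G$ is a natural projection onto the invariants. Therefore $k$ inherits exact sequences, excision and continuity. Call $C$ \emph{good} if $\pi^*:h_r^*(C)\lra k(C)$ is bijective.

Let $F\subset A$ be the image of the fixed point set. It is good, because $\pi$ is a homeomorphism over it. Away from $F$ the action is free, as $q$ is prime, and $\pi$ is a principal bundle. Closed sets over which this bundle is trivial are good. By Mayer--Vietoris, the five lemma and induction, so are their finite unions. Thus every closed set disjoint from $F$ is good.

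Let $V$ be a closed neighbourhood of $F$ and $C=A\setminus\operatorname{int}V$. Both $C$ and $C\cap V$ are good. So $\pi^*$ is bijective for the pair $(C,C\cap V)$ and, by excision, for $(A,V)$. Letting $V$ decrease to $F$, it is bijective for $(A,F)$. The five lemma now shows that $A$ is good.\qed

\subsection*{Proof of Proposition~\ref{prop:compacta}(a)}
We take $c=2$ and write $h=h_q$. By continuity, it suffices to solve a given problem $(C,\xi)$ on a compactum $A$ without killing a given nonzero class $a\in h^n(A)$.

Let $L$ be an Eilenberg--MacLane complex $K(\Z/q,2)$ with finite skeleta $L_m$ and base point $*$. The reduced complex $K$-theory of $L$ vanishes, by a theorem of Anderson and Hodgkin \cite{AH}, and so does its reduced $K$-theory modulo $q$. By Milnor's exact sequence, the groups $\widetilde h^i(L_m)$ have zero inverse limit. They are finite and periodic in $i$. Hence for each $k$ there is $m>k$ such that $\widetilde h^*(L_m)\lra\widetilde h^*(L_k)$ is zero.

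For every compactum $Z$, the K\"unneth theorem \cite{At}, extended by continuity, gives a natural exact sequence
$$0\to K^*(Z)\otimes\widetilde h^*(L_m)\to h^*(Z\times L_m,Z\times*)\to\operatorname{Tor}\big(K^*(Z),\widetilde h^*(L_m)\big)\to0.$$
Using the preceding remark twice, we find for each $k$ an $m>k$ for which restriction is zero on the middle term. That is:
\begin{itemize}
\item[$(\dagger)$] Every class in $h^*(Z\times L_m)$ restricts on $Z\times L_k$ to a class pulled back from $Z$.
\end{itemize}

Represent $\xi$ by a map $g:C\lra L_k$, for some $k$, and take $m$ as in $(\dagger)$. The cone over $L_k$ is an AR with base $L_k$, so $g$ extends to $\bar g:A\lra\operatorname{Cone}(L_k)$. For $i\ge k$, let $A^i\lra A$ be the pull-back along $\bar g$ of the quotient map $L_i\times[0,1]\lra\operatorname{Cone}(L_i)$. The projection $A^m\lra L_m$ extends the pull-back of $g$, so $A^m\lra A$ solves the problem.

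Let $Z\subset A$ be the preimage of the vertex under $\bar g$. The part of $A^i$ lying over $Z$ is $Z\times L_i$, and $A^i\lra A$ is one-to-one elsewhere. Thus
$$h^*(A,Z)\lra h^*(A^i,Z\times L_i)$$
is an isomorphism.

Suppose that $a$ vanishes on $A^m$. Then it vanishes on $Z$, because $Z\times L_m\lra Z$ has a section. So $a$ comes from some $a'\in h^n(A,Z)$, whose image in $h^n(A^m,Z\times L_m)$ is $\partial b$ for some $b\in h^{n-1}(Z\times L_m)$. By $(\dagger)$, the restriction of $b$ to $Z\times L_k$ is pulled back from a class $b_0\in h^{n-1}(Z)$. Then $a'$ and $\partial b_0$ have the same image in $h^n(A^k,Z\times L_k)$. Hence $a'=\partial b_0$ and $a=0$, a contradiction.\qed

\end{document}
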